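\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Massive SLE$_4$ and the massive GFF via a Cameron--Martin shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papon showed that weighting the GFF--SLE$_4$ coupling by the exponential of the Wick square produces a massive GFF whose level line is a massive SLE$_4$. We give a short proof of this theorem. The conditional law of the field given the curve comes from one Cameron--Martin shift, without decomposing the Wick square along the curve. The driving function then comes from the resolvent identity and the massless Hadamard formula. No earlier result on massive SLE$_4$ is assumed. The same shift, with a symmetry argument, gives the corresponding theorem for CLE$_4$.
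\end{abstract}

\section{Introduction}

\subsection{Main results}

A planar Gaussian free field (GFF) with suitable boundary values has a zero level line, and this line is an SLE$_4$ curve \cite{SS,Dub}. Both objects have massive versions. Massive SLE$_4$ was introduced by Makarov and Smirnov \cite{MS} and studied with field-theoretic methods by Bauer, Bernard and Cantini \cite{BBC}. Papon coupled it with the massive GFF in \cite{PapHE}, and proved in \cite{Pap} that such a coupling is obtained from the massless one by a change of measure. Our purpose is to give a simpler proof of this last result.

Set $\lambda=\sqrt{\pi/8}$. Let $D\subset\CC$ be a bounded simply connected domain with distinct prime ends $a,b$. Let $\phi$ be the bounded harmonic function in $D$ equal to $\lambda$ on the clockwise arc from $a$ to $b$ and to $-\lambda$ on the other arc. We consider masses $m=|\varphi'|\,\hat m\circ\varphi$, where $\varphi$ maps $D$ conformally onto a bounded domain $\hat D$ and $\hat m:\hat D\to\mathbb{R}_+$ is bounded and continuous. The other objects in the statement are defined in Section~\ref{sec_background}.

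\begin{theorem}[{\cite[Theorem~1.1]{Pap}}]\label{thm_SLE}
Under $\PP$, let $\Phi=h+\phi$ be a GFF in $D$ with mean $\phi$, and let $\gamma$ be its SLE$_4$ level line from $a$ to $b$. Define a probability measure $\tilde\PP$ by
\begin{equation}\label{eq_weight}
\frac{d\tilde\PP}{d\PP}=\frac{e^{-Q/2}}{\EE[e^{-Q/2}]},\qquad Q=\int_D m^2(z)\,{:}\Phi^2(z){:}\,dz .
\end{equation}
The following hold under $\tilde\PP$.
\begin{enumerate}
\item[(i)] $\Phi$ is a massive GFF in $D$ with mass $m$ and the same boundary values as $\phi$.
\item[(ii)] $\gamma$ is a massive SLE$_4$ with mass $m$ in $D$ from $a$ to $b$.
\item[(iii)] For $t<\infty$, given $\gamma([0,t])$, the field $\Phi$ is a massive GFF with mass $m$ in $D\setminus\gamma([0,t])$. Its boundary values are $\lambda$ on the clockwise arc from $\gamma(t)$ to $b$ and $-\lambda$ on the other arc.
\item[(iv)] Given all of $\gamma$, the field $\Phi$ is the sum of two independent massive GFFs with mass $m$, one to the left of $\gamma$ with boundary value $\lambda$ and one to the right with boundary value $-\lambda$.
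\end{enumerate}
\end{theorem}

Our proof of (iii) and (iv) uses nothing about the geometry of $\gamma$. As a by-product, we obtain the loop version of the theorem.

\begin{theorem}[{\cite[Theorem~1.3]{Pap}}]\label{thm_CLE}
Under $\PP$, let $\Phi$ be a zero-boundary GFF in $D$, let $\Gamma=(L_j)_j$ be its CLE$_4$, and let $\xi_j\in\{\pm2\lambda\}$ be the boundary value of $\Phi$ inside $L_j$. Define $\tilde\PP$ by \eqref{eq_weight}. Under $\tilde\PP$, the field $\Phi$ is a zero-boundary massive GFF with mass $m$. Given $\Gamma$, it is the sum of its restrictions $\Phi_j$ to the interiors of the loops, and:
\begin{itemize}
\item the pairs $(\xi_j,\Phi_j)$ are independent, and each $\xi_j$ is uniform on $\{\pm2\lambda\}$;
\item given $\xi_j$, the field $\Phi_j$ is a massive GFF inside $L_j$ with mass $m$ and boundary value $\xi_j$;
\item $\xi_j$ is a measurable function of $\Phi_j$.
\end{itemize}
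\end{theorem}

We do not revisit the further results of \cite{Pap}, namely the loop-measure formulas for the densities of the curves and the relation to the massive loop soup.

\subsection{Outline of the proof and earlier work}

As in \cite{Pap}, we first find the conditional law of the field and then deduce the law of the curve from the martingale property of the conditional mean. Each step is done differently.

For the first step, \cite{Pap} writes $Q$ as the Wick square in the slit domain plus an integral of conformal radii. The argument there uses the dimension of SLE$_4$, a rate of convergence for the regularized squares, and hypercontractivity. Decompositions of all Wick powers along certain local sets have since been given by Lupu \cite{Lupu}. We need no such decomposition. We use only the rule for expanding a square,
\begin{equation}\label{eq_shift}
Q(\Phi-u)=Q(\Phi)-2(\Phi,m^2u)+(u,m^2u),
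\end{equation}
in which the renormalization constant does not appear. It therefore does not matter that $Q$ was renormalized in $D$ and not in the slit domain. For the right choice of $u$, \eqref{eq_shift} and the Cameron--Martin formula give the conditional Laplace transform of $\Phi$ under $\tilde\PP$. Identifying a Gibbs measure by its behaviour under shifts is a classical idea; see for instance \cite[Section~4]{AKPR}.

For the second step, \cite{Pap} invokes the martingale characterization of massive SLE$_4$ proved in \cite[Section~5]{PapHE}. This goes back to a computation of Makarov and Smirnov \cite[Section~3.1]{MS}; see \cite{CW} for massive SLE$_2$. That computation expresses the massive harmonic function in terms of the massless one, and then has to differentiate the massive Green function along the curve. We express the massless function in terms of the massive one. Only the explicit massless Green function is then differentiated, and a conditional expectation gives the drift.

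Besides the massless couplings, we use only textbook facts about Green functions, Gaussian measures, SLE and stochastic calculus. The appendix contains a short proof that \eqref{eq_weight} is well defined.

\section{Background}\label{sec_background}

For a mass $m=|\varphi'|\,\hat m\circ\varphi$, the variable $Q$, the massive GFF and massive SLE$_4$ are defined by transport from $(\hat D,\hat m)$, as in \cite[Section~2]{Pap}. The massless couplings are conformally invariant. We may therefore assume from now on that \emph{$m$ is bounded and continuous on the bounded domain $D$}.

We write $(f,g)=\int fg$ and use the same symbol for a kernel and its integral operator. Functions, kernels and fields are extended by zero outside their domains.

\subsection{Massless and massive free fields}

Let $U\subset D$ be an open set with simply connected components. Let $G_U$ and $G_U^m$ be the Dirichlet Green functions of $-\Delta$ and $-\Delta+m^2$ in $U$. They are symmetric and vanish for points in different components. For $z,w$ within distance $1$ of $D$,
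\begin{equation}\label{eq_green}
0\le G_U^m(z,w)\le G_U(z,w)\le G_D(z,w)\le \ell(z,w):=\frac1{2\pi}\log\frac{\operatorname{diam}D+2}{|z-w|}.
\end{equation}
In particular these operators are bounded on $L^2$ and on $L^\infty$. They satisfy the resolvent identity
\begin{equation}\label{eq_resolvent}
G_U^m=G_U-G_U\,m^2\,G_U^m .
\end{equation}
Let $\psi$ be bounded and harmonic in $U$. The massive harmonic function $\psi^m$ with the same boundary values is given by the first formula below, and the second follows from \eqref{eq_resolvent}:
\begin{equation}\label{eq_harm}
\psi^m=\psi-G_U^m(m^2\psi),\qquad \psi=\psi^m+G_U(m^2\psi^m).
\end{equation}
It is continuous in $U$, and $|\psi^m|\le\sup|\psi|$ by the maximum principle.

The GFF in $U$ with boundary values $\psi$ is the Gaussian random distribution on $\CC$ with mean $\psi$ and covariance $G_U$. We denote its law by $\nu_{U,\psi}$. The massive GFF has mean $\psi^m$ and covariance $G_U^m$, and we denote its law by $\nu^m_{U,\psi}$. Each is a sum of independent fields, one for each component of $U$.

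Under $\nu=\nu_{U,\psi}$ we have $\nu[(\Phi,f)^2]\le C\|f\|_{L^2}^2$, so $(\Phi,f)$ extends by continuity to $f\in L^2(\CC)$. The Cameron--Martin formula \cite[Chapter~14]{Janson} says that, for $g\in L^2(\CC)$, $u=G_Ug$ and measurable $F\ge0$,
\begin{equation}\label{eq_CM}
\nu[F(\Phi)]=\nu\Big[F(\Phi-u)\,e^{(\Phi-\psi,g)-\frac12(u,g)}\Big].
\end{equation}
In particular, the law of $\Phi-u$ is equivalent to $\nu$.

\subsection{The Wick square}

Under $\PP$, let $\Phi=h+\phi$ have law $\nu_{D,\phi}$, where $\phi$ may be any bounded harmonic function. By a \emph{mollifier} we mean a rotation-invariant probability measure $\rho$ supported in the unit disc that either has a smooth density or is uniform on a circle. Write $\Phi_\rho=\Phi*\rho$, and similarly for $h$ and $\phi$. Set
\[
Q_\rho=\int_D m^2(z)\big(\Phi_\rho(z)^2-\EE[h_\rho(z)^2]\big)\,dz .
\]

\begin{lemma}\label{lem_wick}
As the support of $\rho$ shrinks to $0$, $Q_\rho$ converges in $L^2(\PP)$ to a limit $Q$ that does not depend on the mollifiers. Moreover, $0<\EE[e^{-Q/2}]<\infty$.
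\end{lemma}

This standard fact is proved in the appendix. With circle averages, the limit is the definition of $Q$ in \cite{Pap}. Thus $\tilde\PP$ is a probability measure equivalent to $\PP$.

We fix smooth mollifiers $\rho_n$ along which the convergence is almost sure. Then
\begin{equation}\label{eq_Qn}
Q_n(\Phi):=Q_{\rho_n}=\|m\,(\Phi*\rho_n)\|_{L^2}^2-c_n ,
\end{equation}
where the $c_n$ are constants. This formula makes sense for every distribution $\Phi$. We regard $Q$ as the function on distributions equal to $\lim_nQ_n$ where a finite limit exists, and to $0$ elsewhere.

\subsection{SLE$_4$ and the level line coupling}

Fix a conformal map $g_0:D\to\HH$ sending $a$ to $0$ and $b$ to $\infty$. For a continuous driving function $W$ with $W_0=0$, the Loewner equation $\partial_tg_t=2/(g_t-W_t)$ defines conformal maps $g_t:D_t\to\HH$. Write $G_t=G_{D_t}$ and $G_t^m=G_{D_t}^m$. For $z\in D_t$, set
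\[
\phi_t(z)=\frac{2\lambda}{\pi}\arg(g_t(z)-W_t)-\lambda,\qquad
P_t(z)=\frac1\pi\operatorname{Im}\frac{-1}{g_t(z)-W_t}>0 .
\]
Differentiating $G_t(z,w)=\frac1{2\pi}\log\big|(g_t(z)-\overline{g_t(w)})/(g_t(z)-g_t(w))\big|$ gives Hadamard's formula (compare \cite{IK}):
\begin{equation}\label{eq_hadamard}
G_t(z,w)=G_s(z,w)-2\pi\int_s^tP_r(z)P_r(w)\,dr,\qquad s\le t,\quad z\ne w\in D_t .
\end{equation}

For SLE$_4$, the process $W/2$ is a standard Brownian motion. In this case $D_t=D\setminus\gamma([0,t])$ for a simple curve $\gamma$ from $a$ to $b$, which almost surely avoids any given point of $D$ and so has zero area \cite{RS}. It\^o's formula gives $d\log(g_t(z)-W_t)=-dW_t/(g_t(z)-W_t)$, and hence
\begin{equation}\label{eq_ito}
d\phi_t(z)=2\lambda P_t(z)\,dW_t .
\end{equation}
Let $(\FF_t)$ be the completed filtration of $W$, or equivalently of $\gamma$. Let $D_\infty=D\setminus\gamma$, and let $\phi_\infty$ equal $\lambda$ to the left of $\gamma$ and $-\lambda$ to the right. The coupling $\PP$ in Theorem~\ref{thm_SLE} is the one constructed in \cite[Section~2.2]{SS} and \cite{Dub}. Its defining property is that
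\begin{equation}\label{eq_coupling}
\text{for each $t\in[0,\infty]$, the conditional law of $\Phi$ given $\FF_t$ under $\PP$ is $\nu_{D_t,\phi_t}$.}
\end{equation}
Here test functions may meet the curve. The passage from test functions on $D$ to test functions on $\CC$ is by $L^2$ continuity.

\subsection{Massive SLE$_4$}\label{sec_mSLE}

Let $P_t^m=P_t-G_t^m(m^2P_t)$. Massive SLE$_4$ \cite{MS,PapHE,Pap} is the Loewner chain whose driving function solves
\begin{equation}\label{eq_SDE}
dW_t=2\,dB_t-\beta_t\,dt,\qquad W_0=0,\qquad \beta_t=2\pi\int_{D_t}m^2(z)P_t^m(z)\frac{\phi_t(z)}{2\lambda}\,dz,
\end{equation}
with $B$ a standard Brownian motion. We recall from \cite[Section~3]{MS} why this determines the law of $W$. For any driving function, \eqref{eq_hadamard} and Tonelli's theorem give
\[
2\pi\int_0^\infty(P_t,m^2)^2\,dt\le(m^2,G_Dm^2)<\infty .
\]
So $(P_t,m^2)$ is finite for almost every $t$. For such $t$, the symmetry of $G_t^m$ and \eqref{eq_harm} give
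\begin{equation}\label{eq_beta}
\beta_t=\frac\pi\lambda\,(P_t,m^2\phi_t^m).
\end{equation}
Since $|\phi_t^m|\le\lambda$, the integral $\int_0^\infty\beta_t^2\,dt$ is bounded by a deterministic constant. By Novikov's criterion and Girsanov's theorem, weighting any weak solution by $\exp(\frac14\int_0^\infty\beta\,dW+\frac18\int_0^\infty\beta^2dt)$ makes $W/2$ a Brownian motion. This weight is a positive functional of $W$, so \eqref{eq_SDE} has at most one solution in law. Existence will follow from Proposition~\ref{prop_curve}.

\section{Massive SLE$_4$ via a shift of the field}

\subsection{The conditional law of the field under $\tilde\PP$}

The following lemma is the main point. In it, $U$ and $\psi$ are deterministic, while $Q$ is still the function defined from \eqref{eq_Qn}, with the constants $c_n$ of the domain $D$.

\begin{lemma}\label{lem_shift}
Let $\nu=\nu_{U,\psi}$. Suppose that $Q_n$ has a finite limit $\nu$-almost surely and that $\nu[e^{-Q/2}]<\infty$. Then $e^{-Q/2}\nu/\nu[e^{-Q/2}]=\nu_{U,\psi}^m$.
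\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\CC)$, and set $u=G_U^mf$ and $g=f-m^2u$. Then $u=G_Ug$ by \eqref{eq_resolvent}. Expanding the square in \eqref{eq_Qn} gives
\[
Q_n(\Phi-u)=Q_n(\Phi)-2(\Phi,v_n)+(u,v_n),\qquad v_n=\rho_n*\big(m^2(\rho_n*u)\big).
\]
We have $v_n\to m^2u$ in $L^2(\CC)$, so $(\Phi,v_n)\to(\Phi,m^2u)$ in $L^2(\nu)$. Both $Q_n(\Phi)$ and $Q_n(\Phi-u)$ converge $\nu$-almost surely, because the law of $\Phi-u$ is equivalent to $\nu$. Hence \eqref{eq_shift} holds $\nu$-almost surely.

Now apply \eqref{eq_CM} to $F=e^{-Q/2}$. By \eqref{eq_shift} and $g+m^2u=f$,
\[
\nu\big[e^{-Q/2}\big]=\nu\big[e^{-Q/2}\,e^{(\Phi,f)}\big]\;e^{-(\psi,g)-\frac12(u,f)} .
\]
By \eqref{eq_harm} and the symmetry of $G_U^m$, we have $(\psi,g)=(\psi^m,f)$. The weighted measure therefore has Laplace transform $\exp\big((\psi^m,f)+\frac12(f,G_U^mf)\big)$, which is that of $\nu^m_{U,\psi}$.
\end{proof}

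\begin{proposition}\label{prop_field}
Let $\Phi$ be as in Lemma~\ref{lem_wick} and define $\tilde\PP$ by \eqref{eq_weight}. Let $\mathcal G$ be a $\sigma$-field. Suppose that under $\PP$ the conditional law of $\Phi$ given $\mathcal G$ is $\nu_{U,\psi}$, for a $\mathcal G$-measurable pair $(U,\psi)$. Then under $\tilde\PP$ it is $\nu_{U,\psi}^m$.
\end{proposition}

\begin{proof}
An event of probability one has conditional probability one, and an integrable variable has finite conditional expectation. So, by Lemma~\ref{lem_wick} and the choice of $(\rho_n)$, almost every realization of $\nu=\nu_{U,\psi}$ satisfies the hypotheses of Lemma~\ref{lem_shift}. By Bayes' formula, the conditional law of $\Phi$ under $\tilde\PP$ is $e^{-Q/2}\nu/\nu[e^{-Q/2}]$, which that lemma identifies.
\end{proof}

\subsection{The law of the curve under $\tilde\PP$}

\begin{proposition}\label{prop_curve}
In the setting of Theorem~\ref{thm_SLE}, the driving function $W$ solves \eqref{eq_SDE} under $\tilde\PP$.
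\end{proposition}

\begin{proof}
By \eqref{eq_coupling} and Proposition~\ref{prop_field}, for each test function $f$ the variable $(\Phi,f)$ is Gaussian under $\tilde\PP$, and $(\phi_t^m,f)=\tilde\EE[(\Phi,f)\mid\FF_t]$ is a martingale. Take $f=\rho_n(\cdot-w)$ with $w\in D$ and let $n\to\infty$. Almost surely $w\in D_t$, so $\phi_t^m$ is continuous at $w$. By bounded convergence,
\begin{equation}\label{eq_mart}
(\phi_t^m(w))_{t\ge0}\text{ is a $\tilde\PP$-martingale for every $w\in D$.}
\end{equation}

Fix $z\in D$ and $s<t<\infty$. The second identity in \eqref{eq_harm} and Hadamard's formula \eqref{eq_hadamard} give, almost surely,
\[
\phi_t(z)=\phi_t^m(z)+\int_DG_s(z,w)m^2(w)\phi_t^m(w)\,dw-2\pi\int_s^t\!\!\int_DP_r(z)P_r(w)m^2(w)\phi_t^m(w)\,dw\,dr .
\]
With absolute values inside, each of the last two terms is at most the constant $\lambda\,(G_Dm^2)(z)$, again by \eqref{eq_hadamard}. We may therefore take $\tilde\EE[\,\cdot\mid\FF_s]$ under the integral signs. By \eqref{eq_mart}, the first two terms become
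\[
\phi_s^m(z)+G_s(m^2\phi_s^m)(z)=\phi_s(z).
\]
In the third term $P_r(z)P_r(w)$ is $\FF_r$-measurable, so \eqref{eq_mart} lets us replace $\phi_t^m(w)$ by $\phi_r^m(w)$. In view of \eqref{eq_beta}, we obtain
\[
\tilde\EE[\phi_t(z)\mid\FF_s]=\phi_s(z)-2\lambda\,\tilde\EE\Big[\int_s^tP_r(z)\beta_r\,dr\Bigm|\FF_s\Big].
\]
Thus $N_t=\phi_t(z)+2\lambda\int_0^tP_r(z)\beta_r\,dr$ is a continuous $\tilde\PP$-martingale.

Since $\tilde\PP$ is equivalent to $\PP$, the process $W$ is still a continuous semimartingale with quadratic variation $4t$, and \eqref{eq_ito} still holds \cite[Chapter~VIII]{RY}. Hence
\[
dN_t=2\lambda P_t(z)\,(dW_t+\beta_t\,dt).
\]
The process $P_t(z)$ is continuous and strictly positive. So $W_t+\int_0^t\beta_r\,dr=\int_0^t(2\lambda P_r(z))^{-1}dN_r$ is a continuous local martingale with quadratic variation $4t$. By L\'evy's theorem it is twice a standard Brownian motion.
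\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_SLE}]
By \eqref{eq_coupling} and Proposition~\ref{prop_field}, the conditional law of $\Phi$ given $\FF_t$ under $\tilde\PP$ is $\nu^m_{D_t,\phi_t}$. The cases $t=0$, $t<\infty$ and $t=\infty$ are (i), (iii) and (iv). Proposition~\ref{prop_curve} and the uniqueness in Section~\ref{sec_mSLE} give (ii).
\end{proof}

\section{Massive CLE$_4$ via a shift of the field}

We recall the massless coupling, which is due to Miller and Sheffield; see \cite{ASW}. Enumerate the loops in a $\Gamma$-measurable way and let $O_j$ be the interior of $L_j$. The set $U=\bigcup_jO_j$ has full area in $D$. Under $\PP$, given $\Gamma$, the $\xi_j$ are independent and uniform on $\{\pm2\lambda\}$. Given $\Gamma$ and $(\xi_j)_j$, the field has law $\nu_{U,\psi}$, where $\psi=\xi_j$ on $O_j$. Finally, given $\Gamma$, the boundary value $\xi_j$ is almost surely a function of $\Phi_j$.

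\begin{proof}[Proof of Theorem~\ref{thm_CLE}]
Proposition~\ref{prop_field}, applied to the trivial $\sigma$-field, gives the law of $\Phi$ under $\tilde\PP$. Applied to $\sigma(\Gamma,(\xi_j)_j)$, it shows that given the loops and signs, the $\Phi_j$ are independent massive GFFs with boundary values $\xi_j$. The measurability of $\xi_j$ passes to the equivalent measure $\tilde\PP$. It remains to show that the signs are still independent and uniform given $\Gamma$. For this it suffices that their conditional law be invariant under changing any one sign.

Work under $\PP_\Gamma=\PP(\,\cdot\mid\Gamma)$, fix $j$, and set $X=\Phi_j$ and $Y=\Phi-\Phi_j$. These fields are independent and centered. Replacing $(\xi_j,X)$ by $(-\xi_j,-X)$, with everything else unchanged, preserves $\PP_\Gamma$. We check that it also preserves $Q$. With $X_n=X*\rho_n$ and $Y_n=Y*\rho_n$,
\[
Q_n(Y+X)-Q_n(Y-X)=4\int_Dm^2X_nY_n ,
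\]
and the second moment of this difference is
\[
16\iint_{D\times D}m^2(z)m^2(w)\,\EE_\Gamma[X_n(z)X_n(w)]\,\EE_\Gamma[Y_n(z)Y_n(w)]\,dz\,dw .
\]
The covariance kernels of $X$ and $Y$ lie between $0$ and $G_D+4\lambda^2$. Since $\ell$ is superharmonic in each variable, \eqref{eq_green} shows that both expectations lie between $0$ and $\ell(z,w)+4\lambda^2$. For $z\in U$, one of $X_n(z)$ and $Y_n(z)$ vanishes as soon as $z+\operatorname{supp}\rho_n$ lies in the component of $U$ containing $z$. The second moment therefore tends to $0$ by dominated convergence. Hence $Q(Y+X)=Q(Y-X)$ almost surely, and the sign change preserves $\tilde\PP(\,\cdot\mid\Gamma)$.
\end{proof}

\section{Appendix}

The following is the usual computation for quadratic functionals of a Gaussian field; compare \cite[Chapter~6]{Janson} and \cite{Simon}.

\begin{proof}[Proof of Lemma~\ref{lem_wick}]
For mollifiers $\rho,\sigma$ and $z,w\in D$, let
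\[
C_{\rho\sigma}(z,w)=\EE[h_\rho(z)h_\sigma(w)]=\iint G_D(z+x,w+y)\,\rho(dx)\,\sigma(dy).
\]
By \eqref{eq_green} and the superharmonicity of $\ell$, we have $0\le C_{\rho\sigma}\le\ell$, and $\ell\in L^2(D\times D)$. As the supports shrink, $C_{\rho\sigma}\to G_D$ off the diagonal and $\phi_\rho\to\phi$ boundedly in $D$. By Wick's formula,
\[
\EE[Q_\rho Q_\sigma]=\iint m^2(z)m^2(w)\Big(2C_{\rho\sigma}(z,w)^2+4C_{\rho\sigma}(z,w)\phi_\rho(z)\phi_\sigma(w)+\phi_\rho(z)^2\phi_\sigma(w)^2\Big)\,dz\,dw .
\]
By dominated convergence, this has a finite limit that does not depend on how $\rho$ and $\sigma$ shrink. So $\EE[(Q_\rho-Q_\sigma)^2]\to0$, which proves the first assertion.

Now let $\rho$ be smooth. Then $m\Phi_\rho$ is a Gaussian vector in $L^2(D)$. Its coordinates $Y_k$ in an orthonormal eigenbasis of its covariance operator are independent Gaussian variables. Their variances $s_k$ are summable, and $Q_\rho=\sum_k(Y_k^2-s_k)$. Whatever the mean of $Y_k$, we have $\EE[e^{-Y_k^2/2}]\le(1+s_k)^{-1/2}$. Since $s-\log(1+s)\le s^2/2$ for $s\ge0$,
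\[
\log\EE[e^{-Q_\rho/2}]\le\frac14\sum_ks_k^2=\frac14\iint m^2(z)m^2(w)\,C_{\rho\rho}(z,w)^2\,dz\,dw .
\]
This is bounded uniformly in $\rho$ because $0\le C_{\rho\rho}\le\ell$. Fatou's lemma along an almost surely convergent sequence gives $\EE[e^{-Q/2}]<\infty$. The expectation is positive because $Q$ is almost surely finite.
\end{proof}

\end{document}
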